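\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Generalized triangles and perturbed Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_r$ be the family of $r$-graphs formed by two edges sharing $r-1$ vertices and a third edge containing their symmetric difference. The \emph{generalized triangle} $\mc{T}_r$ is the member of $\Sigma_r$ with $2r-1$ vertices.

Norin and Yepremyan proved that $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$ for $r=5,6$ and large $n$, as conjectured by Frankl and F\"uredi, and that the extremal graphs are blowups of the small Witt designs. We give a short proof by symmetrizing a small perturbation of the Lagrangian polynomial. Like the original proof, it starts from the Lagrangian bound of Frankl and F\"uredi. It uses neither the stability method nor the removal lemma.
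\end{abstract}
\maketitle

\section{Introduction}

An \emph{$r$-graph} is a collection of $r$-element subsets, called edges, of a finite vertex set. Given a family $\mathfrak{F}$ of $r$-graphs, $\ex(n,\mathfrak{F})$ denotes the largest number of edges in an $r$-graph on $n$ vertices which is \emph{$\mathfrak{F}$-free}, that is, has no subgraph isomorphic to a member of $\mathfrak{F}$. We write $\Sigma_r$ for the family of $r$-graphs with three edges of the form
\[A\cup\{u\},\qquad A\cup\{v\},\qquad B\cup\{u,v\},\]
where $u\ne v$, $|A|=r-1$ and $|B|=r-2$. Taking $A\cap B=\emptyset$ gives the \emph{generalized triangle} $\mc{T}_r$.

Bollob\'as~\cite{Bol} determined $\ex(n,\Sigma_3)$ and Sidorenko~\cite{Sid} determined $\ex(n,\Sigma_4)$. In both cases the balanced complete $r$-partite $r$-graph is extremal. Frankl and F\"uredi~\cite{FF89} solved the problem for $r=5,6$ and large $n$. Here the extremal graphs are blowups of the small Witt designs $\mc{S}_5$ and $\mc{S}_6$, the unique Steiner systems with parameters $(11,5,4)$ and $(12,6,5)$. They also predicted that forbidding $\mc{T}_r$ alone has the same effect as forbidding all of $\Sigma_r$.

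\begin{conjecture}[Frankl and F\"uredi~\cite{FF89}]
If $r\geq 4$ and $n$ is large in terms of $r$, then $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$.
\end{conjecture}

The corresponding statement for $r=3$ was proved in~\cite{FF83}, and again by Keevash and Mubayi~\cite{KM}. Pikhurko~\cite{Pik} settled the case $r=4$. Our purpose is to give a short proof of the next two cases.

\begin{theorem}[Norin and Yepremyan~\cite{NY}]\label{thm:main}
Let $r\in\{5,6\}$. For all sufficiently large $n$ we have $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$, and every extremal graph for either problem is a blowup of $\mc{S}_r$.
\end{theorem}

The proof in~\cite{NY} uses the stability method. It analyzes the $\mc{T}_r$-free graphs which are close to a blowup and have large minimum degree, removes the degree assumption, passes from local to global stability, and applies the Hypergraph Removal Lemma. Short proofs of stability have since been found by Liu~\cite{Liu} for $\Sigma_3$, and by Liu, Mubayi and Reiher~\cite{LMR} for $\Sigma_3$, $\Sigma_4$ and many other families. The method of~\cite{LMR} shows that graphs of large minimum degree are subgraphs of blowups. This is false for $\Sigma_5$ and $\Sigma_6$ by a construction of Pikhurko~\cite{Pik}.

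Our proof never has to examine a graph that is merely close to a blowup. The one result it quotes is the Lagrangian bound of~\cite{FF89}, stated in Section~\ref{sec:notation}, which is also the starting point of~\cite{NY}. The argument runs as follows.

A $\mc{T}_r$-free graph becomes $\Sigma_r$-free if we delete the edges through every pair of vertices that plays the role of $\{u,v\}$ in a member of $\Sigma_r$. This costs $O(n^{r-3})$ edges per pair, and afterwards $u$ and $v$ are non-adjacent and have almost disjoint links. So it suffices to show that each pair of this kind forces a $\Sigma_r$-free graph to fall a further $\Omega(n^{r-2})$ edges short of the largest blowup.

To show this, in Section~\ref{sec:symmetrization} we add to the Lagrangian polynomial a small reward for each such pair. The reward is chosen so that the symmetrization of Zykov~\cite{Zyk} and of Motzkin and Straus~\cite{MS}, used for $\Sigma_r$ in~\cite{Sid,FF89}, still applies. This perturbation is the new ingredient of the paper. When symmetrization stops, all the remaining links are almost disjoint, and the results of Section~\ref{sec:links} show that the remaining vertices induce exactly $\mc{S}_r$. But $\mc{S}_r$ has no non-adjacent pairs, so the reward does not raise the maximum.

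In Section~\ref{sec:finale} we identify the extremal graphs, completing the proof. Section~\ref{sec:stability} is not needed for Theorem~\ref{thm:main}. It shows that the same tools also give the stronger stability theorem of~\cite{NY}.

\section{Notation and Preliminary Results}\label{sec:notation}

\subsection{Notation}
Let $\mc{F}$ be an $r$-graph with vertex set $V(\mc{F})$. We write $\mc{F}|_U$ for the subgraph induced by a set $U$. The \emph{link} $L(v)=L_{\mc{F}}(v)$ of a vertex $v$ consists of the $(r-1)$-sets $A$ with $A\cup\{v\}\in\mc{F}$. Two distinct vertices are \emph{adjacent} if some edge contains both. A \emph{clique} is a set of pairwise adjacent vertices, and $\mc{F}$ \emph{covers pairs} if $V(\mc{F})$ is a clique. By definition,
\begin{equation}\label{eq:sigma}
\text{$\mc{F}$ is $\Sigma_r$-free}\iff\text{adjacent vertices have disjoint links.}
\end{equation}
As in~\cite{NY}, we call $\mc{F}$ \emph{thin} if every two distinct vertices have disjoint links. Thin graphs are $\Sigma_r$-free.

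From now on $r\in\{5,6\}$ is fixed, and $\mc{S}:=\mc{S}_r$ has vertex set $[m]$, where $m=r+6$. Being a Steiner system means that every $(r-1)$-subset of $[m]$ lies in exactly one edge of $\mc{S}$. In particular, $\mc{S}$ is thin and covers pairs. All implicit constants, and all lower bounds on $n$, depend only on $r$.

The \emph{blowup} of $\mc{S}$ with disjoint parts $P_1,\dots,P_m$ has as its edges the $r$-sets obtained by choosing an edge $F\in\mc{S}$ and one vertex from $P_i$ for each $i\in F$. Two vertices of a blowup whose links intersect lie in the same part, so blowups of $\mc{S}$ are $\Sigma_r$-free. Let $b(n)$ be the largest number of edges in a blowup of $\mc{S}$ on $n$ vertices, and put
\[\beta_n:=b(n)/n^r,\qquad \lambda_r:=|\mc{S}|/m^r.\]
Taking nearly equal parts shows that $\beta_n\geq\lambda_r-o(1)$.

\subsection{Weighted hypergraphs and Lagrangians}
We write $\mc{M}(\mc{F})$ for the set of probability distributions on $V(\mc{F})$, and $\xi$ for the uniform one. For $\mu\in\mc{M}(\mc{F})$ and a family $\mc{A}$ of vertex sets, all of the same size, let
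\[\lambda(\mc{A},\mu):=\sum_{A\in\mc{A}}\prod_{v\in A}\mu(v).\]
This number lies in $[0,1]$. So do its partial derivatives with respect to the weights, as they have the same form. For distinct vertices $u,v$ put
\[d_\mu(v):=\lambda(L(v),\mu),\qquad c_\mu(u,v):=\lambda(L(u)\cap L(v),\mu).\]
Deleting other vertices of weight zero does not change these quantities. Note that $d_\mu(v)$ is the derivative of $\lambda(\mc{F},\mu)$ with respect to $\mu(v)$, and
\begin{equation}\label{eq:euler}
\sum_{v}\mu(v)d_\mu(v)=r\lambda(\mc{F},\mu).
\end{equation}

Let $\mc{M}_n(\mc{F})$ be the set of distributions whose values are multiples of $1/n$. Considering the blowup with parts of sizes $n\mu(v)$, we see that
\begin{equation}\label{eq:blowup}
\lambda(\mc{F},\mu)\leq\beta_n\quad\text{if $\mu\in\mc{M}_n(\mc{F})$ and $\mc{F}|_{\supp(\mu)}\cong\mc{S}$.}
\end{equation}

Suppose that $\Phi$ is a multilinear polynomial in the weights, and that $u,v\in\supp(\mu)$ are distinct vertices such that no monomial of $\Phi$ contains both $\mu(u)$ and $\mu(v)$. Then $\Phi$ changes linearly as weight is moved between $u$ and $v$. Hence we can move all the weight of one of them to the other without decreasing $\Phi$. We call this \emph{symmetrization}. It shrinks the support and preserves membership in $\mc{M}_n(\mc{F})$.

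We use the following result, which is also quoted in~\cite[Theorem~8.2]{NY}.

\begin{theorem}[Frankl and F\"uredi~\cite{FF89}]\label{thm:FF}
Let $\mc{F}$ be a $\Sigma_r$-free $r$-graph which covers pairs, and let $\mu\in\mc{M}(\mc{F})$ be positive on every vertex. Then $\lambda(\mc{F},\mu)\leq\lambda_r$, and equality implies $\mc{F}\cong\mc{S}$.
\end{theorem}

\begin{corollary}\label{cor:thin}
If $\mc{F}$ is thin, $\mu\in\mc{M}(\mc{F})$ is positive on every vertex and $\lambda(\mc{F},\mu)\geq\lambda_r$, then $\mc{F}\cong\mc{S}$.
\end{corollary}
\begin{proof}
Take a counterexample with the fewest vertices. By Theorem~\ref{thm:FF} it has two non-adjacent vertices. Symmetrizing them and using minimality, we find a vertex $v$ with $\mc{F}-v\cong\mc{S}$. Every $(r-1)$-set avoiding $v$ already lies in an edge of $\mc{F}-v$, so $v$ is isolated, as $\mc{F}$ is thin. Theorem~\ref{thm:FF} applied to $\mc{F}-v$ now gives $\lambda(\mc{F},\mu)\leq(1-\mu(v))^r\lambda_r<\lambda_r$, a contradiction.
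\end{proof}

\section{Steiner systems from almost disjoint links}\label{sec:links}

In this section we show that $\mc{S}$ is the only graph whose links can all be nearly of the optimal weight and nearly disjoint.

\begin{lem}\label{lem:rigid}
There exists $\delta\in(0,1)$ with the following property. If an $r$-graph $\mc{F}$ and $\mu\in\mc{M}(\mc{F})$ satisfy
\begin{equation}\label{eq:rigid}
d_\mu(v)\geq r\lambda_r-\delta\ \text{ for all $v$},\qquad c_\mu(u,v)\leq\delta\ \text{ for all $u\neq v$},
\end{equation}
then $\mc{F}\cong\mc{S}$.
\end{lem}
\begin{proof}
Fix an integer $k>1/(r\lambda_r)$. If $\mc{F}$ has distinct vertices $v_1,\dots,v_k$, then inclusion-exclusion gives
\[1\geq\lambda\big(L(v_1)\cup\dots\cup L(v_k),\mu\big)\geq k(r\lambda_r-\delta)-\binom{k}{2}\delta,\]
which is false for small $\delta$. So only finitely many graphs need to be considered. If the lemma fails, then a single graph $\mc{F}\not\cong\mc{S}$ admits distributions satisfying~\eqref{eq:rigid} for arbitrarily small $\delta$. By compactness, some $\mu\in\mc{M}(\mc{F})$ satisfies~\eqref{eq:rigid} with $\delta=0$.

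Let $U:=\supp(\mu)$. The graph $\mc{F}|_U$ is thin because $c_\mu$ vanishes, and $\lambda(\mc{F}|_U,\mu)\geq\lambda_r$ by~\eqref{eq:euler}. Thus $\mc{F}|_U\cong\mc{S}$ by Corollary~\ref{cor:thin}, and so there is a vertex $v\notin U$. As $d_\mu(v)>0$, some $A\in L(v)$ is contained in $U$. Since $\mc{F}|_U$ is a Steiner system, $A\in L(u)$ for some $u\in U$. Then $c_\mu(u,v)>0$, a contradiction.
\end{proof}

Fix $\delta$ as in Lemma~\ref{lem:rigid}, and let $\eps:=\delta/(3r+5)$ for the rest of the paper. Call a polynomial $R$ in the vertex weights of $\mc{G}$ \emph{tame} if $R$ and its first partial derivatives have absolute value at most $2$ on $\mc{M}(\mc{G})$. The next lemma rests on the fact that at a maximum all vertices of positive weight have nearly the same degree, even after a tame perturbation.

\begin{lem}\label{lem:max}
Let $n$ be sufficiently large, let $\mc{G}$ be an $r$-graph, let $R$ be tame, and let $\mu$ maximize $\lambda(\mc{G},\cdot)+\eps R$ over $\mc{M}_n(\mc{G})$. Suppose that the maximum is at least $\beta_n$, and that $c_\mu(u,v)\leq\eps$ for all distinct $u,v\in\supp(\mu)$. Then $\mc{G}|_{\supp(\mu)}\cong\mc{S}$.
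\end{lem}
\begin{proof}
Take $n$ so large that $1/n\leq\eps$ and $\beta_n\geq\lambda_r-\eps$. Then $\lambda(\mc{G},\mu)\geq\lambda_r-3\eps$, so by~\eqref{eq:euler} some vertex $u$ has $d_\mu(u)\geq r\lambda_r-3r\eps$. Let $v\neq u$ be a vertex in $\supp(\mu)$, and move weight $1/n$ from $v$ to $u$. The change in $\lambda(\mc{G},\cdot)$ is at least $(d_\mu(u)-d_\mu(v))/n-1/n^2$, and $R$ decreases by at most $4/n$. The maximality of $\mu$ therefore gives
\[d_\mu(v)\geq d_\mu(u)-1/n-4\eps\geq r\lambda_r-\delta.\]
Now apply Lemma~\ref{lem:rigid} to $\mc{G}|_{\supp(\mu)}$.
\end{proof}

\section{An exact bound from symmetrization}\label{sec:symmetrization}

We come to the main step. For a set $\Gamma$ of pairs of non-adjacent vertices in an $r$-graph $\mc{G}$, define
\[R_\Gamma(\mu):=\sum_{\{u,v\}\in\Gamma}\mu(u)\mu(v)\big(\eps-c_\mu(u,v)\big).\]
This polynomial is multilinear, since the members of $L(u)\cap L(v)$ avoid $u$ and $v$. It is also tame. Indeed, $|R_\Gamma|\leq1$, and by the product rule each partial derivative has absolute value at most $\sum_v\mu(v)+\sum_{\{u,v\}}\mu(u)\mu(v)\leq2$.

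\begin{theorem}\label{thm:key}
Let $n$ be sufficiently large and let $\mc{G}$ be a $\Sigma_r$-free $r$-graph. For every set $\Gamma$ of non-adjacent pairs and every $\mu\in\mc{M}_n(\mc{G})$,
\[\lambda(\mc{G},\mu)+\eps R_\Gamma(\mu)\leq\beta_n.\]
\end{theorem}
\begin{proof}
Choose $\Gamma$ and $\mu$ to maximize the left-hand side and, subject to this, to minimize the size of $U:=\supp(\mu)$. Suppose that the maximum exceeds $\beta_n$.

We claim that $c_\mu(u,v)\leq\eps$ for all distinct $u,v\in U$. Suppose that $c_\mu(u,v)>\eps$. Then $u$ and $v$ are non-adjacent by~\eqref{eq:sigma}. Also $\{u,v\}\notin\Gamma$, as otherwise removing this pair would increase $R_\Gamma(\mu)$. Now each monomial of $\lambda(\mc{G},\cdot)+\eps R_\Gamma$ corresponds to an edge, to a pair $\{x,y\}\in\Gamma$, or to a set $A\cup\{x,y\}$ with $\{x,y\}\in\Gamma$ and $A\in L(x)\cap L(y)$. In all three cases any two of its vertices are adjacent or form a pair in $\Gamma$. So no monomial contains both $\mu(u)$ and $\mu(v)$, and symmetrization contradicts the minimality of $U$. This proves the claim.

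By Lemma~\ref{lem:max} we have $\mc{G}|_U\cong\mc{S}$. Since $\mc{S}$ covers pairs, no pair of $\Gamma$ lies in $U$, and so $R_\Gamma(\mu)=0$. Thus the maximum is at most $\beta_n$ by~\eqref{eq:blowup}, a contradiction.
\end{proof}

\begin{corollary}\label{cor:clean}
For sufficiently large $n$, every $\mc{T}_r$-free $r$-graph $\mc{H}$ on $n$ vertices has a spanning $\Sigma_r$-free subgraph $\mc{G}$ such that
\[|\mc{H}|+|\mc{H}\setminus\mc{G}|\leq b(n).\]
\end{corollary}
\begin{proof}
Let $\Gamma$ be the set of pairs of vertices that are adjacent in $\mc{H}$ and whose links in $\mc{H}$ intersect. Obtain $\mc{G}$ by deleting every edge that contains a pair of $\Gamma$. Then the pairs of $\Gamma$ are non-adjacent in $\mc{G}$, and $\mc{G}$ is $\Sigma_r$-free by~\eqref{eq:sigma}.

Let $\{u,v\}\in\Gamma$. As $\mc{H}$ is $\mc{T}_r$-free, every $A\in L_{\mc{H}}(u)\cap L_{\mc{H}}(v)$ meets every $(r-2)$-set $B$ with $B\cup\{u,v\}\in\mc{H}$. Sets of both kinds exist. Fixing one $A$ shows that there are at most $rn^{r-3}$ sets $B$, and fixing one $B$ shows that there are at most $rn^{r-2}$ sets $A$. Hence $|\mc{H}\setminus\mc{G}|\leq rn^{r-3}|\Gamma|$, and in $\mc{G}$ we have $c_\xi(u,v)\leq r/n$ for all $\{u,v\}\in\Gamma$. For large $n$, Theorem~\ref{thm:key} with $\mu=\xi$ gives
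\[b(n)\geq|\mc{G}|+\eps\Big(\eps-\frac rn\Big)n^{r-2}|\Gamma|\geq|\mc{G}|+2rn^{r-3}|\Gamma|\geq|\mc{H}|+|\mc{H}\setminus\mc{G}|.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:finale}

Corollary~\ref{cor:clean} already determines $\ex(n,\mc{T}_r)$ and shows that the extremal graphs are $\Sigma_r$-free. Their structure could now be quoted from~\cite{FF89}, but it follows directly from two simple observations. The first is a version of the degree majorization argument of Erd\H{o}s~\cite{Erd}, in the quantitative form used for graphs by F\"uredi~\cite{Fur}.

For a vertex $u$ of an $r$-graph $\mc{G}$, let $Q(u)$ consist of $u$ and all vertices not adjacent to $u$. Let $t(u)$ be the number of edges with at least two vertices in $Q(u)$.

\begin{lem}\label{lem:transitive}
If $n$ is sufficiently large and $\mc{G}$ is a $\Sigma_r$-free $r$-graph on $n$ vertices, then $\sum_u t(u)\leq n\,(b(n)-|\mc{G}|)$.
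\end{lem}
\begin{proof}
Obtain $\mu$ from $\xi$ by moving all the weight of $Q(u)$ to $u$. At most $\sum_{v\in Q(u)}|L(v)|-t(u)$ edges meet $Q(u)$, and an edge through $u$ has no other vertex in $Q(u)$. So Theorem~\ref{thm:key} with $\Gamma=\emptyset$ gives
\[b(n)\geq n^r\lambda(\mc{G},\mu)\geq|\mc{G}|+t(u)+\sum_{v\in Q(u)}\big(|L(u)|-|L(v)|\big).\]
Sum over $u$. The differences cancel, because $v\in Q(u)$ if and only if $u\in Q(v)$.
\end{proof}

Next, suppose that the $n$ vertices of an $r$-graph $\mc{G}$ are partitioned into non-empty sets $P_1,\dots,P_k$, and that no edge has two vertices in one part. For a \emph{transversal} $T=(v_1,\dots,v_k)\in P_1\times\dots\times P_k$, let $\mc{G}_T$ be the $r$-graph on $[k]$ obtained from $\mc{G}|_{\{v_1,\dots,v_k\}}$ by renaming $v_i$ as $i$. Let $\mu_T\in\mc{M}_n(\mc{G})$ give weight $|P_i|/n$ to $v_i$ for each $i$.

\begin{lem}\label{lem:transversal}
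In this setting the following hold.
\begin{enumerate}
\item[(a)] If $T$ is uniformly random, then $\E\,\lambda(\mc{G},\mu_T)=|\mc{G}|/n^r$.
\item[(b)] If $T$ and $T'$ agree outside one coordinate and $\mc{G}_T\cong\mc{G}_{T'}\cong\mc{S}$, then $\mc{G}_T=\mc{G}_{T'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The weights of the vertices of any edge are independent and have mean $1/n$, which gives~(a). In~(b), let $i$ be the exceptional coordinate. The two graphs have the same edges avoiding $i$. In each of them the link of $i$ consists exactly of the $(r-1)$-subsets of $[k]\setminus\{i\}$ lying in none of these edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since blowups of $\mc{S}$ are $\Sigma_r$-free, Corollary~\ref{cor:clean} yields
\[b(n)\leq\ex(n,\Sigma_r)\leq\ex(n,\mc{T}_r)\leq b(n).\]

Let $\mc{H}$ be a $\mc{T}_r$-free $r$-graph with $n$ vertices and $b(n)$ edges. By the same corollary $\mc{H}$ is $\Sigma_r$-free, so $t(u)=0$ for all $u$ by Lemma~\ref{lem:transitive}. This means that being equal or non-adjacent is an equivalence relation. Let $P_1,\dots,P_k$ be its classes.

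By Theorem~\ref{thm:key} we have $\lambda(\mc{H},\cdot)\leq\beta_n$ on $\mc{M}_n(\mc{H})$, while $\lambda(\mc{H},\mu_T)$ has mean $\beta_n$ by Lemma~\ref{lem:transversal}(a). Hence every $\mu_T$ attains the maximum $\beta_n$. The vertices of $T$ are pairwise adjacent, so their links are disjoint. Lemma~\ref{lem:max} with $R=0$ therefore gives $\mc{H}_T\cong\mc{S}$ for every $T$. Changing one coordinate at a time and using Lemma~\ref{lem:transversal}(b), we see that $\mc{H}_T$ does not depend on $T$. Thus $\mc{H}$ is a blowup of $\mc{S}$.
\end{proof}

\section{Stability from the exact bound}\label{sec:stability}

Norin and Yepremyan deduce Theorem~\ref{thm:main} from the following stronger statement. It can be recovered by keeping track of the losses in Section~\ref{sec:finale}.

\begin{theorem}[Norin and Yepremyan~\cite{NY}]\label{thm:stability}
There exists $C>0$ such that, for sufficiently large $n$, every $\mc{T}_r$-free $r$-graph $\mc{H}$ on $n$ vertices satisfies $|\mc{H}\triangle\mc{B}|\leq C\,(b(n)-|\mc{H}|)$ for some blowup $\mc{B}$ of $\mc{S}$ on $V(\mc{H})$.
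\end{theorem}
\begin{proof}
Take $\mc{G}$ from Corollary~\ref{cor:clean} and put $D:=b(n)-|\mc{G}|$. Then $|\mc{H}\setminus\mc{G}|\leq b(n)-|\mc{H}|$ and $D\leq2(b(n)-|\mc{H}|)$. So it suffices to find $\mc{B}$ with $|\mc{G}\triangle\mc{B}|=O(D)$.

Let $\mc{F}\not\cong\mc{S}$ be a $\Sigma_r$-free graph on at most $m$ vertices, and let $\mu\in\mc{M}(\mc{F})$. Symmetrizing until the graph induced by the support covers pairs, we get $\lambda(\mc{F},\mu)<\lambda_r$ from Theorem~\ref{thm:FF}. There are finitely many such graphs, so by compactness there is a constant $\gamma>0$ such that, for large $n$ and all such $\mc{F}$ and $\mu$,
\begin{equation}\label{eq:gap}
\lambda(\mc{F},\mu)\leq\beta_n-3\gamma.
\end{equation}
We may assume that $D\leq\gamma n^r$, as otherwise any $\mc{B}$ will do. Let $\mc{K}_j$ be the family of cliques of size $j$ in $\mc{G}$.

\smallskip\noindent\emph{Step 1: $|\mc{K}_{m+1}|=O(Dn^{m+1-r})$.}
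Let $\mu\in\mc{M}_n(\mc{G})$ maximize $\lambda(\mc{G},\cdot)+\eps\lambda(\mc{K}_{m+1},\cdot)$. By symmetrization we may assume that its support is a clique. If the maximum exceeded $\beta_n$, then the support would induce $\mc{S}$ by~\eqref{eq:sigma} and Lemma~\ref{lem:max}. The second term would then vanish, contradicting~\eqref{eq:blowup}. So the value at $\xi$ is at most $\beta_n$, that is, $\eps|\mc{K}_{m+1}|/n^{m+1}\leq D/n^r$.

\smallskip\noindent\emph{Step 2: $|\mc{K}_m|=\Omega(n^m)$.}
This is the supersaturation argument of Erd\H{o}s and Simonovits~\cite{ES}. Sample $s:=\lceil r^2/\gamma\rceil$ vertices uniformly and independently, and let $\mu(v)$ be the proportion of samples equal to $v$. Then
\[\E\,\lambda(\mc{G},\mu)=\frac{s(s-1)\cdots(s-r+1)}{s^r}\cdot\frac{|\mc{G}|}{n^r}\geq\beta_n-2\gamma.\]
If the sample contains no clique of size $m$, then symmetrization and~\eqref{eq:gap} give $\lambda(\mc{G},\mu)\leq\beta_n-3\gamma$. Since $\lambda(\mc{G},\mu)\leq1$ always, the sample contains such a clique with probability at least $\gamma$. This probability is at most $|\mc{K}_m|(s/n)^m$.

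\smallskip\noindent\emph{Step 3: the partition.}
Choose $W=\{w_1,\dots,w_m\}\in\mc{K}_m$ uniformly at random, and let $X$ be the set of vertices adjacent to all of $W$. By Steps~1 and~2,
\[\E|X|=(m+1)|\mc{K}_{m+1}|/|\mc{K}_m|=O(Dn^{1-r}).\]
By Step~2 each vertex lies in $W$ with probability $O(1/n)$, so $\E\sum_i t(w_i)=O(D)$ by Lemma~\ref{lem:transitive}. Fix $W$ with $|X|n^{r-1}+\sum_i t(w_i)=O(D)$, and partition the vertices into sets $P_1,\dots,P_m$ with $w_i\in P_i\subseteq Q(w_i)\cup X$. An edge with two vertices in $P_i$ meets $X$ or is counted by $t(w_i)$. Deleting all such edges, for every $i$, leaves a graph $\mc{G}'$ with $|\mc{G}\setminus\mc{G}'|=O(D)$.

\smallskip\noindent\emph{Step 4: the blowup.}
Let $T$ be a uniformly random transversal. The variable $\beta_n-\lambda(\mc{G}',\mu_T)$ is non-negative by Theorem~\ref{thm:key} and has mean $O(D/n^r)$ by Lemma~\ref{lem:transversal}(a). Hence~\eqref{eq:gap} gives
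\[p:=\Pr[\mc{G}'_T\not\cong\mc{S}]=O(D/n^r).\]
Let $T'$ be an independent copy of $T$, and change $T$ into $T'$ one coordinate at a time. Each of the $m+1$ transversals in this sequence is uniformly distributed. By Lemma~\ref{lem:transversal}(b), we have $\mc{G}'_T=\mc{G}'_{T'}\cong\mc{S}$ with probability at least $1-(m+1)p$. Averaging over $T'$, we find a copy $\mc{S}'$ of $\mc{S}$ on $[m]$ with $\Pr[\mc{G}'_T\neq\mc{S}']\leq(m+1)p$.

Let $\mc{B}$ be the blowup of $\mc{S}'$ with parts $P_1,\dots,P_m$. Each member of $\mc{G}'\triangle\mc{B}$ lies in $T$ with probability at least $n^{-r}$, so
\[|\mc{G}'\triangle\mc{B}|\leq n^r\,\E|\mc{G}'_T\triangle\mc{S}'|\leq n^r\binom{m}{r}(m+1)p=O(D).\]
Together with Step~3 this gives $|\mc{G}\triangle\mc{B}|=O(D)$.
\end{proof}

We have used only that $\mc{S}$ is an $(m,r,r-1)$ Steiner system with $m\geq r\geq3$ for which the conclusion of Theorem~\ref{thm:FF} holds. The proofs therefore apply to every Steiner system that is uniquely dense in the sense of~\cite{NY}, and give~\cite[Theorem~8.1]{NY} in full.

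\end{document}
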